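# Finite-size threshold of self-trapping in a bosonic Josephson junction

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the finite-size correction to the critical interaction for macroscopic quantum self trapping (MQST) of $N$ bosons in the two-site Bose-Hubbard model. The initial state is an atomic coherent state, and MQST means that the exact mean imbalance does not cross zero. We prove that the mean-field threshold $\Lambda_c$ is shifted by a term of order $(\ln N)/N$, unless $\Lambda_c=4$. For initial phase $0$ or $\pi$ this term is $\Lambda_c|\Lambda_c-4|\ln N/(8N)$. We also obtain the next term, which is negative and contains a fractional power of $\ln N$. Both terms are independent of the observation time, from times of order $\ln N$ up to $\sqrt N/(\ln N)^6$. The proof uses an error estimate for the quantum dynamics at the separatrix which holds far beyond the Ehrenfest time.

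## I. Introduction

Two condensates coupled through a barrier form the atomic version of a Josephson junction [1]. Mean-field theory predicts that, above a critical interaction $\Lambda_c$, an initial population imbalance never changes sign [2,3]. This macroscopic quantum self trapping (MQST) has been observed with rubidium atoms [4].

The threshold at finite particle number $N$ is less well understood. Wimberger, Manganelli, Brollo and Salasnich [5] used a variational ansatz with atomic coherent states (ACS) and obtained $\Lambda_c/(1-1/N)$. They tested this against exact dynamics, defining MQST by the absence of zero crossings. The test showed that the correction is unreliable, and the true correction was left open.

Bardin, Minguzzi and Salasnich [6] proved that at finite $N$ the imbalance always crosses zero eventually, so a threshold must refer to an observation time. They also studied numerically several spectral indicators of long-lived trapping. Rapedius [7] used another criterion, a time-averaged imbalance above a fixed level, and found heuristically a shift of order $N^{-1/2}$.

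Averages over classical orbits near the separatrix have been used in Refs. [7–9], and we take that idea from them. For the present problem such an average needs a precise error bound, because the imbalance that decides the threshold is only slightly larger than $N^{-1/2}$. The general estimates of quantum-classical correspondence [10] have errors that grow exponentially in time and do not give this accuracy.

In this paper we find the threshold for the criterion of Ref. [5] from the exact dynamics. For initial phase $0$ or $\pi$ its leading behavior is

$$
\Lambda_{MQST}\simeq\Lambda_c+\frac{\Lambda_c|\Lambda_c-4|}{8}\,\frac{\ln N}{N}.
$$

The theorem of Sec. IV gives this term and the next one, with a remainder bound, for every coherent initial state with positive imbalance. In particular, for $\Lambda_c\neq4$ no expansion in powers of $1/N$ can describe the threshold.

## II. Two-site model

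We consider $N$ bosons with the Hamiltonian of Ref. [5],

$$
\hat H=-J(\hat a_1^\dagger\hat a_2+\hat a_2^\dagger\hat a_1)+U\sum_{j=1,2}\hat N_j(\hat N_j-1),\qquad J>0 .
$$

Put $\Lambda=NU/J$, $h=2/N$ and $L=\ln N$. Define $\mathbf X=(X_1,X_2,X_3)=(X,Y,Z)$ by

$$
X+iY=\frac{2\hat a_1^\dagger\hat a_2}{N},\qquad Z=\frac{\hat N_1-\hat N_2}{N}.
$$

These operators have norm one and obey $[X,Y]=ihZ$ and its cyclic permutations. Up to a constant, $\hat H=NJK$ with

$$
K=\tfrac12\Lambda Z^2-X-1 .
$$

With time in units of $\hbar/(2J)$, the state and the imbalance are

$$
\psi_t=e^{-iKt/h}\psi,\qquad z(t)=\langle\psi_t,Z\psi_t\rangle .
$$

For a point $p$ of the unit sphere, the ACS $|p\rangle$ has all atoms in the one-particle state with Bloch vector $p$ [11]. We take $\psi=|p_0\rangle$, where $p_0=(x_0,y_0,z_0)$, $0<z_0\le1$ and $x_0=\sqrt{1-z_0^2}\cos\phi_0$.

We write $a\lesssim b$ for $a\le Cb$, and $a\asymp b$ if also $b\lesssim a$. The constants $c,C>0$ may depend on $p_0$ and on a fixed upper bound $\Lambda_{\max}$ for $\Lambda$. Throughout, $N$ is large.

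## III. Standard mean-field dynamics

The mean-field energy and velocity at $p=(x,y,z)$ are

$$
e(p)=\tfrac12\Lambda z^2-x-1,\qquad V=\nabla e\times p=(-\Lambda yz,\ z+\Lambda xz,\ -y).
$$

For $\Lambda>1$ the point $(-1,0,0)$ is a saddle with energy zero and instability rate $\lambda=\sqrt{\Lambda-1}$. The initial energy is

$$
\varepsilon=e(p_0)=\tfrac12z_0^2(\Lambda-\Lambda_c),\qquad \Lambda_c=\frac{2(1+x_0)}{z_0^2}>1 .
$$

Here $\Lambda_c$ is the mean-field threshold [2]. Define $v=|V(p_0)|$ and $\sigma=v/\sqrt N$. At $\Lambda=\Lambda_c$,

$$
v^2=\gamma z_0^2\lambda^4>0,\qquad \gamma=\frac{\Lambda_c(\Lambda_c-1)-\Lambda_c^2z_0^2/4}{(\Lambda_c-1)^2}. \tag{1}
$$

If $y_0=0$, then $\gamma=1$.

Until the last step of Sec. V we assume $|\Lambda-\Lambda_c|\le d$, and we consider energies $|E|\le E_0$. Both $E_0$ and $d$ are small constants, chosen so that $|\varepsilon|\le E_0/2$.

On the level $e=E$,

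$$
\dot z^2=-2E-E^2+(\lambda^2+\Lambda E)z^2-\tfrac14\Lambda^2z^4 . \tag{2}
$$

The roots are $z_\pm^2=2\Lambda^{-2}\big(\lambda^2+\Lambda E\pm\sqrt{\lambda^4-2\Lambda E}\big)$. The solutions starting at $z_+$ are [3]:

- for $E>0$, $z_+\,\mathrm{dn}(\Omega t,k)$, with $\Omega=\Lambda z_+/2$ and $k'^2=z_-^2/z_+^2$;
- for $E<0$, $z_+\,\mathrm{cn}(\Omega t,k)$, with $\Omega^4=\lambda^4-2\Lambda E$ and $k'^2=-z_-^2/(z_+^2-z_-^2)$.

In both cases $k'^2=1-k^2=\Lambda^2|E|/(2\lambda^4)+O(E^2)$.

The point $p_0$ is reached from the turning point of energy $\varepsilon$ after a bounded time $t_0$, which may be negative. Let $w_E(t)$ be the orbit of energy $E$ that is at its turning point $z_+$ at time $-t_0$. Then $|w_E(0)-p_0|\lesssim|E-\varepsilon|$.

The classical expansions of dn and cn in hyperbolic secants [12] give one exact formula for the imbalance along $w_E$:

$$
\zeta(t,E)=\frac{2\lambda_E}{\Lambda}\sum_{n\in\mathbb Z}(\operatorname{sgn}E)^n\operatorname{sech}\big[\lambda_E(t+t_0)-n\ell_E\big]. \tag{3}
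$$

Here $\lambda_E=\pi\Omega/(2\mathsf K')$ and $\ell_E=\pi\mathsf K/\mathsf K'$, with $\mathsf K,\mathsf K'$ the complete elliptic integrals. Equation (3) can be checked by comparing periods, poles and residues.

Using $2\mathsf K'/\pi=1+k'^2/4+\dots$ and $e^{-\ell_E}=k'^2/16+\dots$, we find for either sign of $E$

$$
\begin{aligned}
\lambda_E&=\lambda\,[1+\kappa E+O(E^2)], & \kappa&=\frac{\Lambda(\Lambda-4)}{8\lambda^4},\\
\ell_E&=\ln(\Gamma/|E|)+O(E), & \Gamma&=\frac{32\lambda^4}{\Lambda^2}.
\end{aligned} \tag{4}
$$

The remainders are analytic on each side of $E=0$.

Let $\rho(t,E)$ be the sum of the hyperbolic secants in Eq. (3), taken without signs. Put $q=1+t/\ell_E$ and $r(t)=|V(w_E(t))|$. Since $|V|\lesssim|z|+|\dot z|$, Eqs. (3) and (4) imply

$$
r\lesssim\rho\lesssim1,\qquad |\partial_E\zeta|\lesssim q\rho/|E| . \tag{5}
$$

We also need

$$
\delta(t,E):=h\int_0^t\frac{ds}{r(s)^2}+\max_{0\le s\le t}\frac{h}{r(s)^2}\lesssim\frac{qh}{|E|}. \tag{6}
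$$

To see this, note that $r$ is comparable to the distance from the saddle, so $r^2\gtrsim|E|$. By the Morse lemma, the orbit has length $O(R)$ within distance $R$ of the saddle. A sum over dyadic values of $R$ gives $\oint ds/r^2=\oint dl/r^3\lesssim1/|E|$. The number of periods up to time $t$ is $O(q)$.

## IV. Finite-size effects

Define

$$
\Lambda_N=\Lambda_c+\frac{\gamma}{N}\left[\frac{\Lambda_c|\Lambda_c-4|}{8}\,L-B_N\right], \tag{7}
$$

where $B_N$ and the size $R_N$ of the remainder are as follows.

| | $B_N$ | $R_N$ |
|---|---|---|
| $\Lambda_c>4$ | $\frac3{16}\left(\frac\pi2\right)^{1/3}\left[\Lambda_c^2(\Lambda_c-4)L\right]^{2/3}$ | $L^{1/3}$ |
| $\Lambda_c<4$ | $\frac14\left[3\Lambda_c^3(4-\Lambda_c)L\right]^{1/2}$ | $L^{1/4}$ |
| $\Lambda_c=4$ | $0$ | $1$ |

**Theorem.** *Fix $p_0$ with $z_0>0$, and fix $\Lambda_{\max}>\Lambda_c$. There are constants $C$ and $N_0$ such that, for $N\ge N_0$ and $0\le\Lambda\le\Lambda_{\max}$:*

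*(i) if $\Lambda\ge\Lambda_N+CR_N/N$, then $z(t)>0$ for all $0\le t\le\sqrt N/L^6$;*

*(ii) if $\Lambda\le\Lambda_N-CR_N/N$, then $z(t)<0$ at some time $0<t\le L/\sqrt{\Lambda_c-1}$.*

Thus $\Lambda_{MQST}=\Lambda_N+O(R_N/N)$ for every observation time between these two bounds.

In this section we reduce $z(t)$ to an explicit integral, and in Sec. V we determine its sign. Let $G(E)$ be the Gaussian density with mean $\varepsilon$ and variance $\sigma^2$. Put

$$
z_G(t)=\int_{-E_0}^{E_0}\zeta(t,E)\,G(E)\,dE,\qquad \ell_*=\ln\frac\Gamma\sigma=\frac L2+O(1),\qquad \tau=\lambda(t+t_0)-\ell_* .
$$

The wave packet leaves the saddle for the first time at $\tau=O(1)$.

**Proposition.** *For all $t\ge0$,*

$$
|z(t)-z_G(t)|\lesssim\sigma L\,(1+t). \tag{8}
$$

*If $|\varepsilon|\le\sigma$ and $|\tau|\le\ell_*/3$, then*

$$
|z(t)-z_G(t)|\lesssim\sigma . \tag{9}
$$

The absence of a logarithm in Eq. (9) is what allows us to resolve both terms of Eq. (7). The proof occupies parts A–D.

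### A. Energy distribution

Let $p(s)$ be the mean-field orbit of $p_0$ and $\Delta_j=X_j-p_j(s)$. On bounded time intervals, and for any $0\le\Lambda\le\Lambda_{\max}$,

$$
\|\Delta_j\psi_s\|\lesssim\sqrt h,\qquad\|\Delta_j\Delta_k\psi_s\|\lesssim h . \tag{10}
$$

This is the usual mean-field estimate (compare Ref. [13]). It holds at $s=0$ because $\psi$ is a product state. The Heisenberg equations are $\dot{\mathbf X}=V(\mathbf X)$ with symmetrized products. Hence $\dot\Delta_j=\sum_kM_{jk}\Delta_k+O(h)$, where the $M_{jk}$ are bounded operators whose commutators with the $\Delta_l$ are $O(h)$. Gronwall's inequality gives Eq. (10).

Let $\mu$ be the spectral measure of $K$ in the state $\psi$. We claim that

$$
\sup_E\Big|\mu\big((-\infty,E]\big)-\int_{-\infty}^EG\Big|\lesssim\sqrt h . \tag{11}
$$

Write $K=K_s+\frac12\Lambda\Delta_3^2$, where $K_s=e(p(s))+\nabla e(p(s))\cdot\boldsymbol\Delta$. The time-dependent operator $K_s$ evolves $\psi$ into a product state $\varphi_s=u_s^{\otimes N}$ with Bloch vector $p(s)$. The one-particle equation gives

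$$
\ln\langle u_0,u_s\rangle=-\tfrac i2\varepsilon s-\tfrac18v^2s^2+O(s^3).
$$

Therefore, for $|s|\le c$,

$$
\big|\langle\psi,\varphi_s\rangle-e^{-i\varepsilon s/h-\sigma^2s^2/(2h^2)}\big|\lesssim N|s|^3e^{-cNs^2}. \tag{12}
$$

Duhamel's formula gives

$$
\langle\psi,\psi_s-\varphi_s\rangle=-\frac{i\Lambda}2\int_0^s\big\langle\psi_{s'-s},\,h^{-1}\Delta_3(s')^2\varphi_{s'}\big\rangle\,ds' .
$$

Both vectors in the integrand have bounded norm. They satisfy Eq. (10) about the points $p(s'-s)$ and $p(s')$ respectively, the second by the moment bounds for a product state. These points are a distance $\asymp|s|$ apart.

Let $X_\parallel$ be the component of $\mathbf X$ along the line joining the two points, whose coordinates on that line are $a$ and $b$. Insert $(a-b)^2=[(X_\parallel-b)-(X_\parallel-a)]^2$ in the scalar product and expand the square. This shows that the integrand is $O(\min\{1,h/s^2\})$. Hence

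$$
|\langle\psi,\psi_s-\varphi_s\rangle|\lesssim|s|\min\{1,h/s^2\}. \tag{13}
$$

Esseen's inequality [14] bounds the left side of Eq. (11) by

$$
\frac1\pi\int_{-T}^{T}\frac{|\hat\mu(\omega)-\hat G(\omega)|}{|\omega|}\,d\omega+\frac{24\max G}{\pi T}
$$

for any $T>0$, where hats denote characteristic functions. With $T=c/h$, Eqs. (12) and (13) show that both terms are $O(\sqrt h)$. This proves Eq. (11). In particular, every interval of length $h$ has $\mu$-measure $O(\sqrt h)$.

### B. Coherent-state symbols

For a function $g$ on the sphere define [15]

$$
\mathsf T(g)=(N+1)\int g(p)\,|p\rangle\langle p|\,dp ,
$$

where $dp$ is the normalized area. Then $\mathsf T(1)=1$, $\|\mathsf T(g)\|\le\sup|g|$ and $\mathsf T(g)^\dagger\mathsf T(g)\le\mathsf T(|g|^2)$.

Spin operators act on coherent projectors as differential operators (see, for example, Ref. [16]). Let $\mathbf n_j$ be the coordinate unit vectors, and let $\partial_j^\parallel$ and $\partial_j^\perp$ be the derivatives along $\mathbf n_j-p_jp$ and $p\times\mathbf n_j$. Then

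$$
X_j|p\rangle\langle p|=\Big[p_j+\frac h2\big(\partial_j^\parallel-i\partial_j^\perp\big)\Big]|p\rangle\langle p| .
$$

This is immediate for one atom and follows for $N$ atoms from the product rule. Integration by parts gives

$$
X_j\mathsf T(g)=\mathsf T(p_jg+h\mathcal L_jg),\qquad\mathcal L_j=p_j-\tfrac12\partial_j^\parallel+\tfrac i2\partial_j^\perp . \tag{14}
$$

In particular $X_j=(1+h)\mathsf T(p_j)$. Using Eq. (14) and its adjoint twice, we obtain the exact identities

$$
\frac ih[K,\mathsf T(g)]=\mathsf T(Vg+hDg),\qquad K\,\mathsf T(g)=\mathsf T(eg+hD'g), \tag{15}
$$

where $Vg$ is the derivative along $V$, and

$$
D=\frac{i\Lambda}2\big(\mathcal L_3^2-\bar{\mathcal L}_3^2\big),\qquad D'=\frac\Lambda2(z\mathcal L_3+\mathcal L_3z)-\mathcal L_1+\frac{h\Lambda}2\mathcal L_3^2 .
$$

Apart from its last term, $D'$ is of first order, and the coefficients of its derivatives have size $O(|V|)$.

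### C. Propagation in one energy window

Fix $E\ne0$ and $t$ with $\delta=\delta(t,E)\le1$. Then $h\le r(s)^2$ for $0\le s\le t$. Define

$$
A=\frac{K-E}h,\qquad\|\varphi\|_k=\|(A+i)^{-k}\varphi\| .
$$

These norms are invariant under the evolution, and $\|A\varphi\|_{k+1}\le\|\varphi\|_k$. The iterated commutators of $Z$ with $A$ are bounded, so $\|Z\varphi\|_k\lesssim\|\varphi\|_k$ for $k\le3$. Summing Eq. (11) over intervals of length $h$ gives $\|\psi\|_1\lesssim h^{1/4}$.

*Initial error.* Put

$$
\iota_E=h+\sum_j\|(X_j-p_{0j})\psi\|_1 .
$$

For any $g$ with bounded $C^2$ norm,

$$
\|[\mathsf T(g)-g(w_E(0))]\psi\|_1\lesssim\iota_E . \tag{16}
$$

To prove this, expand $g$ to first order about $p_0$. The remainder contributes $O(h)$, because $\langle\psi,\mathsf T(|p-p_0|^4)\psi\rangle\lesssim h^2$. Replacing $g(p_0)$ by $g(w_E(0))$ costs at most a constant times

$$
|E-\varepsilon|\,\|\psi\|_1\le\|(K-\varepsilon)\psi\|_1+h\lesssim\iota_E .
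$$

*Moving coordinates.* Around $w_E(s)$, rescale distances by $r=r(s)$. On a ball of small fixed radius in the rescaled variables, the field $V/r$ and the function $\beta=(e-E)/r^2$ have bounded derivatives of every order. At the center, $V/r$ and the rescaled gradient of $\beta$ are orthogonal unit vectors.

Let $\theta$ be the flow time measured from the segment through $w_E(s)$ perpendicular to $V$. Then $(\theta,\beta)$ are coordinates on a box $|\theta|,|\beta|\le c$, with $V=\partial_\theta$ and with bounds uniform in $E$ and $s$. Their $s$-derivatives obey uniform bounds too, since $|\dot w_E|=r$, $|\dot r|\lesssim r$, and the direction of $V$ turns at a bounded rate. The line $\beta=0$ is the orbit, and $w_E(s')$ has $\theta=s'-s$.

Call $g$ *admissible at time $s$* if it is supported in this box and its $(\theta,\beta)$-derivatives of each order are bounded uniformly in $N,E,s$. If $g$ is admissible, so are $Vg$, $r^2Dg$ and $D'g$. Equation (15) gives

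$$
\mathsf T(\beta g)=\frac h{r^2}\big[A\,\mathsf T(g)-\mathsf T(D'g)\big]. \tag{17}
$$

Fix a cutoff $\chi(\beta)$ supported in $[-c,c]$ and equal to one near zero. For $F$ supported in $[-c,c]$ with bounded derivatives, set $a_s=F(\theta)\chi(\beta)$. The function $(\partial_s+V)a_s$ vanishes on $\beta=0$, so it equals $\beta b_s$ with $b_s$ admissible. By Eqs. (15) and (17),

$$
\frac d{ds}\Big[e^{iKs/h}\mathsf T(a_s)\psi_s\Big]=\frac h{r^2}\,e^{iKs/h}\big[A\,\mathsf T(b_s)+\mathsf T(b'_s)\big]\psi_s , \tag{18}
$$

where $b_s'=r^2Da_s-D'b_s$ is also admissible. We now derive three successive estimates for $0\le s\le t$.

*First estimate.* For admissible $g$, the commutator $[A,\mathsf T(g)]$ is bounded by Eq. (15). Therefore

$$
\|\mathsf T(g)\psi_s\|_1\lesssim h^{1/4}. \tag{19}
$$

*Second estimate.* For $g$ admissible at time $s$, choose $F(\theta)=g(\theta,0)$. Then $g-a_s=\beta\tilde g$ with $\tilde g$ admissible. By Eqs. (17) and (19), this difference contributes $O(h^{1/4}\delta)$ in the norm $\|\cdot\|_2$. Integrating Eq. (18) with Eqs. (16) and (19), we get

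$$
\|[\mathsf T(g)-g(w_E(s))]\psi_s\|_2\lesssim h^{1/4}\delta+\iota_E . \tag{20}
$$

*Third estimate.* Now choose $F=1$ near zero. Then $b_s$ and $b'_s$ vanish at $w_E(s)$. We may therefore integrate Eq. (18) again, using Eq. (20) in place of Eq. (19):

$$
\|[1-\mathsf T(a_t)]\psi_t\|_3\lesssim h^{1/4}\delta^2+\iota_E . \tag{21}
$$

With this $a_t$ and $\zeta=\zeta(t,E)$, Eq. (14) gives $(Z-\zeta)\mathsf T(a_t)=\mathsf T(g)$, where $g=(z-\zeta)a_t+h\mathcal L_3a_t$. The function $g/r(t)$ is admissible, and $g(w_E(t))=h\zeta$. We apply Eq. (20) to this part and Eq. (21) to the rest. Using $r\lesssim\rho$,

$$
\|(Z-\zeta)\psi_t\|_3\lesssim h^{1/4}(\rho\delta+\delta^2)+\iota_E . \tag{22}
$$

### D. Sum over the windows

For $E\in h\mathbb Z$, let $\Pi_E$ be the spectral projector of $K$ on $[E-h/2,E+h/2)$, and put $\mu_E=\|\Pi_E\psi\|^2\lesssim\sqrt h$. Then $z(t)=\sum_E\langle\Pi_E\psi_t,Z\psi_t\rangle$.

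By Eq. (10), $\|(K-\varepsilon)^2\psi\|\lesssim h$. The windows with $|E-\varepsilon|>N^{-1/4}$ therefore contribute $O(\sqrt h)$ in total. All sums and integrals in the rest of this part run over the remaining energies.

We have $\|\Pi_E\varphi\|\lesssim\|\varphi\|_3$. When $\delta\le1$ we use Eq. (22). When $\delta>1$ or $E=0$ we use $\|Z\psi_t\|_1\lesssim h^{1/4}$, and we set $\zeta(t,0)=0$.

For any vector $\varphi$, the sum over $E$ of $\|\varphi\|_1^2$ is $O(\|\varphi\|^2)$. There are $O(1/h)$ windows, so $\sum_E\iota_E^2\lesssim h$, and hence $\sum_E\mu_E^{1/2}\iota_E\lesssim\sqrt h$. We conclude that

$$
\Big|z(t)-\sum_E\mu_E\,\zeta(t,E)\Big|\lesssim\sqrt h\,\Big[1+\sum_{E\neq0}\min\{1,\rho\delta+\delta^2\}\Big]. \tag{23}
$$

The sum on the left is the $\mu$-integral of a step function. By Eq. (11), replacing $\mu$ by $G\,dE$ costs $O(\sqrt h)$ times its total variation. Replacing the step function by $\zeta$ costs at most $h\max G\lesssim\sqrt h$ times the total variation of $\zeta$, plus $O(\sqrt h)$ for the central window and the tails. By Eq. (5),

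$$
\Big|\sum_E\mu_E\,\zeta(t,E)-z_G(t)\Big|\lesssim\sqrt h\,\Big[1+\int_{|E|\ge h/2}q\rho\,\frac{dE}{|E|}\Big]. \tag{24}
$$

By Eq. (6), both brackets are $O(L(1+t))$. This proves Eq. (8).

Under the hypotheses of Eq. (9), we have $|E|\lesssim N^{-1/4}$ and $L/3-C\le\lambda t\le2L/3+C$. Thus $q\lesssim1$, and

$$
\rho\lesssim N^{-1/12}+\sum_{n=1,2}\operatorname{sech}(\lambda t+n\ln|E|).
$$

The integral in Eq. (24) is then bounded. At $E=jh$ we have $\delta\lesssim1/|j|$, so the sum in Eq. (23) is at most a constant times $\sum_{j\ne0}(\rho/|j|+1/j^2)$. This is bounded as well, as one sees by summing over dyadic blocks of $j$. Equation (9) follows. ∎

## V. Onset of self trapping

We now prove the theorem. Parts A and B show that only the first departure from the saddle, at energies $|\varepsilon|\le\sigma$, can decide the threshold. Part C analyzes that departure, and part D treats interactions far from $\Lambda_c$.

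Split Eq. (3) as $\zeta=\zeta_{\rm e}+(\operatorname{sgn}E)\,\zeta_{\rm o}$, where $\zeta_{\rm e},\zeta_{\rm o}\ge0$ collect the terms with even and odd $n$. By Eq. (4),

$$
|\zeta_{\rm o}(t,E)-\zeta_{\rm o}(t,-E)|\lesssim(1+t)|E| . \tag{25}
$$

### A. Positivity outside the first departure

Let $\varepsilon\ge0$ and $t\le\sqrt N/L^6$. For $E>0$ we have $G(-E)=e^{-2E\varepsilon/\sigma^2}G(E)\le G(E)$. Equations (8) and (25) give

$$
z(t)\ge P(t)-C\sigma L(1+t),\qquad P=\int_0^{E_0}\big\{\zeta_{\rm e}G(E)+\zeta_{\rm o}[G(E)-G(-E)]\big\}\,dE .
$$

The integrand is nonnegative, and the error is $O(L^{-5})$. On the interval $I=[\varepsilon+\sigma,\varepsilon+2\sigma]$ we have $G\asymp1/\sigma$. There are three cases.

**1. $t\ge L^3(1+\varepsilon/\sigma)$.** On $I$, the phase $\lambda_E(t+t_0)/\ell_E$ has $E$-derivative $\asymp t/(E\ell_E^2)$. This derivative varies by a bounded factor, and the phase increases by at least $cL$ across $I$. On a fraction $\gtrsim1/L$ of $I$ the phase is thus within $1/L$ of an even integer, and there $\zeta_{\rm e}\gtrsim1$. So $P\gtrsim1/L$, which exceeds the error.

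**2. $t<L^3(1+\varepsilon/\sigma)$ and $\varepsilon\ge\sigma$.** On $I$ we have $G(-E)\le G(E)/2$ and $\zeta\ge z_-\gtrsim\sqrt\varepsilon$. So $P\gtrsim\sqrt\varepsilon$. The error is $\lesssim\min\{\varepsilon L^4,L^{-5}\}\le\sqrt{\varepsilon/L}$.

**3. $t\le2L^3$, $\varepsilon\le\sigma$ and $|\tau|\ge\ell_*/3$.** The error is $O(\sigma L^4)$, so it suffices to show $P\gtrsim N^{-1/3}$. Put $s=\lambda(t+t_0)=\ell_*+\tau$, and note that $e^{-2\ell_*/3}\asymp N^{-1/3}$.

Energies in $[\sigma,2\sigma]$ contribute at least $ce^{-|s-n\ell_*|}$ through each of the terms $n=0,2,4$. This covers $s\le2\ell_*/3$, as well as $4\ell_*/3\le s\le2\ell_*$ and $10\ell_*/3\le s\le4\ell_*$.

For the remaining $s$, let $n$ be the largest even integer not exceeding $s/\ell_*$. The $n$th term is of order one for energies within relative distance $1/n$ of $\sigma e^{\ell_*-s/n}$. Hence $P\gtrsim e^{\ell_*-s/n}/n$. This is $\gtrsim N^{-1/3}$ if $n=2$, and $\gtrsim N^{-1/4}L^{-2}$ if $n\ge4$.

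Thus, for $\varepsilon\ge0$ and $t\le\sqrt N/L^6$, the imbalance is positive except possibly when $\varepsilon\le\sigma$ and $|\tau|\le\ell_*/3$.

### B. Crossing for $\varepsilon\le-\sigma$

Choose $t$ by $\lambda_\varepsilon(t+t_0)=\ell_\varepsilon$. This time lies in the range allowed in (ii). Energies with $|E-\varepsilon|>\sigma L$ have negligible Gaussian weight. For the others, $\zeta_{\rm e}\lesssim|\varepsilon|+E^2/|\varepsilon|$, whose average is $O(|\varepsilon|)$.

On $[\varepsilon-2\sigma,\varepsilon-\sigma]$ the term $n=1$ is of order one, and $G(-E)\le G(E)/2$. Pairing $E$ with $-E$ by Eq. (25), and using Eq. (8), we get

$$
z(t)\le-c+C|\varepsilon|+C\sigma L^2 .
$$

This is negative if $d$ is small.

### C. The first departure

Let $|\varepsilon|\le\sigma$ and $|\tau|\le\ell_*/3$. Write $E=\sigma\xi$, where $\xi$ is Gaussian with mean $\nu=\varepsilon/\sigma$ and unit variance. We may restrict to $|\xi|\le L$. Equations (3) and (4) give

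$$
\begin{aligned}
\frac\Lambda{2\lambda}\,\zeta={}&\frac{2\sigma}\Gamma\big(e^{-\tau}+\xi^2e^\tau\big)+\operatorname{sgn}\xi\,\operatorname{sech}(\tau+\ln|\xi|)\\
&+\kappa\sigma(\ell_*+\tau)\,|\xi|\operatorname{sech}'(\tau+\ln|\xi|)+O\big(\sigma(1+|\xi|)\big).
\end{aligned} \tag{26}
$$

The first bracket comes from $n=0$ and $n=2$. The next two terms come from $n=1$, expanded to first order in $\lambda_E-\lambda$. All other values of $n$ contribute $o(\sigma)$.

Let $\langle\cdot\rangle_0$ denote the average over a standard Gaussian $\xi$, and define

$$
f(\tau)=\big\langle|\xi|\operatorname{sech}(\tau+\ln|\xi|)\big\rangle_0=\Big\langle\frac{2\xi^2e^\tau}{1+\xi^2e^{2\tau}}\Big\rangle_0 .
$$

Then $f\asymp\operatorname{sech}\tau$ and $|f'|<f$. The average of the second term of Eq. (26) is

$$
e^{-\nu^2/2}\big\langle\sinh(\nu|\xi|)\operatorname{sech}(\tau+\ln|\xi|)\big\rangle_0 .
$$

It has the sign of $\nu$ and modulus at least $c|\nu|f$, and it equals $\nu f+O(\nu^3)$. The average of $|\xi|\operatorname{sech}'(\tau+\ln|\xi|)$ is $O(f)$ and equals $f'+O(\nu^2)$.

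If $\nu\ge\sigma L^2$, Eq. (9) now gives

$$
z(t)\ge\sigma\big(c\cosh\tau+cL^2\operatorname{sech}\tau-C\big)>0 .
$$

If $\nu\le-\sigma L^2$, it gives $z(t)<0$ at $\tau=0$.

In the remaining range put $u=\nu/\sigma=\varepsilon/\sigma^2$, so that $|u|\le L^2$. We obtain the scaling form

$$
z(t)=\frac{2\lambda\sigma}\Lambda\Big[\frac4\Gamma\cosh\tau+u\,f(\tau)+\frac{\kappa L}2\,f'(\tau)+O(1)\Big]. \tag{27}
$$

Here $\Lambda-\Lambda_c=O(L^2/N)$, so all coefficients may be evaluated at $\Lambda_c$.

Dividing by $f$ shows that $z(t)$ has the sign of $u-W(\tau)+O(\cosh\tau)$, where

$$
W(\tau)=-\frac{\kappa L}2\,\frac{f'}f-\frac{4\cosh\tau}{\Gamma f}.
$$

Let $u_\pm$ be the maxima of $W\pm C\cosh\tau$ over $|\tau|\le\ell_*/3$. If $u>u_+$, the imbalance is positive throughout this interval. If $u<u_-$, it is negative somewhere in it.

Put $\eta=e^\tau$. For small $\eta$ we expand the Gaussian average directly. For large $\eta$ we use

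$$
f=\frac2\eta\Big[1-\sqrt{\frac\pi2}\,\frac{e^{1/(2\eta^2)}}\eta\operatorname{erfc}\frac1{\sqrt2\,\eta}\Big].
$$

The results are

$$
\begin{aligned}
\eta\to0:&\qquad \frac{f'}f=1-6\eta^2+O(\eta^4), & \frac{4\cosh\tau}f&=\eta^{-2}+O(1),\\
\eta\to\infty:&\qquad \frac{f'}f=-1+\frac{\sqrt{\pi/2}}\eta+O(\eta^{-2}), & \frac{4\cosh\tau}f&=\eta^2+O(\eta).
\end{aligned}
$$

Together with $|f'|<f$, these give $1+f'/f\gtrsim\min\{1,1/\eta\}$ and $1-f'/f\gtrsim\min\{1,\eta^2\}$ for all $\eta$. Also $\cosh\tau/f\asymp\cosh^2\tau$.

For $\kappa>0$, these bounds confine the maxima to $\eta\asymp L^{1/3}$. There

$$
W\pm C\cosh\tau=\frac{\kappa L}2-\frac{\kappa L}2\frac{\sqrt{\pi/2}}\eta-\frac{\eta^2}\Gamma+O(L^{1/3}),
$$

and maximizing gives

$$
u_\pm=\frac{\kappa L}2-3\Big(\frac{\pi\kappa^2L^2}{32\,\Gamma}\Big)^{1/3}+O(L^{1/3}). \tag{28}
$$

For $\kappa<0$, the maxima lie at $\eta\asymp L^{-1/4}$. There

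$$
W\pm C\cosh\tau=\frac{|\kappa|L}2-3|\kappa|L\eta^2-\frac1{\Gamma\eta^2}+O(L^{1/4}),
$$

and

$$
u_\pm=\frac{|\kappa|L}2-2\Big(\frac{3|\kappa|L}\Gamma\Big)^{1/2}+O(L^{1/4}). \tag{29}
$$

For $\kappa=0$ we have $u_\pm=O(1)$.

By Eq. (1), $\Lambda-\Lambda_c=2\gamma\lambda^4u/N$, up to $O(L^4/N^2)$. Inserting $\kappa$ and $\Gamma$ from Eq. (4) turns Eqs. (28) and (29) into Eq. (7). The hypothesis of (i) implies $\varepsilon\ge0$ when $C$ and $N$ are large, so part A covers all other times. This proves the theorem for $|\Lambda-\Lambda_c|\le d$.

### D. Interactions far from the threshold

If $0\le\Lambda\le\Lambda_c-d$, then $\varepsilon$ lies in a compact subset of $(-2,0)$. By Eq. (2), with $\lambda^2$ read as $\Lambda-1$, the mean-field imbalance reaches $-z_0$ in a bounded time. Equation (10) gives (ii).

If $\Lambda_c+d\le\Lambda\le\Lambda_{\max}$, note that $\Lambda z^2/2\ge e$ on the sphere. Let $g$ vanish for $z\le0$. For $z>0$ let it be a smooth function of $e$, with values in $[0,1]$, equal to zero for $e\le\varepsilon/2$ and to one near $e=\varepsilon$.

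Then $g$ is smooth, $Vg=0$, and $z\ge cg-(1-g)$ on the sphere. By Eq. (15), $\langle\psi_t,\mathsf T(g)\psi_t\rangle=1-O(h(1+t))$. Since $Z=(1+h)\mathsf T(z)$, statement (i) follows. ∎

## VI. Comparison with earlier results

The variational shift of Ref. [5] is $\Lambda_c/N+O(N^{-2})$. For $\Lambda_c\ne4$, it is asymptotically too small by a factor of order $\ln N$.

Equation (26) shows where the logarithm comes from. The packet contains trapped and untrapped orbits, whose energies differ by about $N^{-1/2}$. They leave the saddle on opposite sides, and their contributions to the imbalance almost cancel. Their rates $\lambda_E$ differ, however, and the difference accumulates over a time $\ln N/(2\lambda)$.

For $\Lambda_c<4$ the untrapped orbits leave first. For $\Lambda_c>4$ they return last. In both cases the imbalance is biased toward negative values for a while, and a stronger interaction is needed to prevent a crossing. This explains the absolute value in Eq. (7).

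When all atoms start in one well, $\Lambda_c=2$ and

$$
\Lambda_{MQST}=2+\frac{\frac12\ln N-\sqrt{3\ln N}+O\big((\ln N)^{1/4}\big)}N .
$$

For the initial condition of Ref. [5], $z_0=1/2$ and $\phi_0=0$, we have $\Lambda_c=8+4\sqrt3$. With rounded coefficients,

$$
\Lambda_{MQST}=\Lambda_c+\frac{20.4\ln N-39.5(\ln N)^{2/3}+O\big((\ln N)^{1/3}\big)}N .
$$

The sum of the two explicit terms is negative for $N$ below about $1400$. This agrees in sign with Ref. [5], where the numerical thresholds for $N\le100$ typically lie below the mean-field value. The agreement is only qualitative, since we have not evaluated the constant in the remainder.

There is no conflict with the eventual crossing proved in Ref. [6]. Under the hypothesis of (i), that crossing occurs after the time $\sqrt N/(\ln N)^6$.

## VII. Conclusions

We have located the onset of self trapping in the exact dynamics of the two-site Bose-Hubbard model, for every atomic coherent state with positive imbalance. The result is Eq. (7), with a proved remainder bound. For $\Lambda_c\ne4$ the shift is positive and of order $(\ln N)/N$ at large $N$, and it is followed by a negative term of order $(\ln N)^{2/3}/N$ or $(\ln N)^{1/2}/N$. Across an interval of width $O(R_N/N)$ in $\Lambda$, the time of the first zero crossing changes from $O(\ln N)$ to more than $\sqrt N/(\ln N)^6$.

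The theorem is asymptotic in $N$ and does not describe the interior of that interval. At $\Lambda_c=4$ it shows that the shift is $O(1/N)$, but does not give the coefficient.
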